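\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\title{A short proof of the Aharonov-Casher theorem for measure valued magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{counterexample}[theorem]{Counterexample}

\newcommand{\rd}{{\rm d}}
\newcommand{\bA}{{\bf A}}
\newcommand{\bR}{{\bf R}}
\newcommand{\bC}{{\bf C}}
\newcommand{\bZ}{{\bf Z}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cM}{{\cal M}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dbar}{\partial_{\bar z}}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Erd\H os and Vougalter that counts the zero modes of the two dimensional Pauli operator when the magnetic field is a signed measure of finite total variation. The lower bound follows from Jensen's inequality on the Riemann sphere, after a point flux is placed at infinity. The upper bound follows from Jensen's inequality on circles. We also obtain the form core without Muckenhoupt weights or singular integrals, and we give a counterexample in closed form for infinite total variation.
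\end{abstract}

\medskip\noindent
{\it Running title:} Short Proof of the Aharonov-Casher Theorem.

\section{Introduction}

The Pauli operator of a planar magnetic field $B=\partial_1A_2-\partial_2A_1$ is formally given by
$$
 H=\big[\boldsymbol{\sigma}\cdot(-i\nabla+\bA)\big]^2
 \qquad\mbox{on}\quad L^2(\bR^2,\bC^2),
$$
where $\boldsymbol{\sigma}=(\sigma_1,\sigma_2)$ and $\sigma_1,\sigma_2,\sigma_3$ denote the Pauli matrices. Aharonov and Casher \cite{AC} found that the size of its kernel can be read off from the normalized flux $\Phi=\frac1{2\pi}\int B$. For a bounded field of compact support,
\begin{equation}\label{AC}
 \dim\Ker H=\#\{n\in\bZ\;:\;1\le n<|\Phi|\}.
\end{equation}
A proof is given in \cite{CFKS}, and bounded fields with some decay were treated in \cite{Mi}.

Erd\H os and Vougalter \cite{EV} removed the regularity and decay assumptions. They established two results:

\medskip
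(i) Every signed Radon measure is the magnetic field of a Pauli operator, and this operator has an explicit form core.

\medskip
(ii) If the measure has finite total variation after its integer point fluxes are removed, then (\ref{AC}) holds for the remaining flux, except that there may be one more zero mode when $\Phi$ is a nonzero integer.

\medskip
The purpose of this paper is a simpler proof of their main theorem (ii) in full generality (Theorem \ref{main}). We also reprove (i) (Theorems \ref{op} and \ref{exist}), so no result of \cite{EV} is assumed. We do not revisit their results on vector potentials or on radial perturbations.

We use the definition of $H$ from \cite{EV}. Identify $x=(x_1,x_2)$ with $z=x_1+ix_2$. If $\Delta h=B$ and $\bA=(-\partial_2h,\partial_1h)$, then for smooth data the quadratic form of $H$ is
\begin{equation}\label{form}
 \pi^h(\psi,\psi)=4\int\big|\dbar(e^{-h}\psi_+)\big|^2e^{2h}
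 +4\int\big|\partial_z(e^{h}\psi_-)\big|^2e^{-2h},
\end{equation}
and this expression still makes sense when $\Delta h$ is a measure. Counting zero modes then amounts to counting the entire functions $f$ with $fe^{\mp h}\in L^2$.

\bigskip

The classical argument relies on the asymptotics $h(x)\sim\Phi\log|x|$, which can fail for a general measure. In \cite{EV} this is repaired by cutting the measure into four pieces, depending on a small parameter. A dyadic decomposition gives local integrability of $e^{\pm2h}$, and the error in the asymptotics is controlled on each unit square. These estimates yield pointwise bounds on $f$, and the proof ends with Liouville's theorem and summations over a lattice. The core is identified by showing that $e^{2h}$ is locally an $A_2$ weight and applying the weighted inequalities for singular integrals and for the maximal function.

Later work treats infinite flux \cite{RS1} and other self-adjoint extensions \cite{P}. The closest later proof known to us is due to Borichev, Le and Youssfi \cite{BLY}. It concerns nonnegative measures, and its lower bound uses a lemma of Hayman on the level sets of potentials, summed over dyadic annuli.

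\bigskip

Our basic idea is to use no asymptotics of $h$ and no pointwise bound on $f$. For the lower bound we regard infinity as an ordinary point of the sphere and give it the flux $n+1-\Phi$. The exponential of a potential is square integrable near any point that carries flux less than one (Lemma \ref{sphere}). At infinity this condition reads $n<\Phi$, and it produces $n$ zero modes. For the upper bound we note that an $n$-dimensional space of entire functions contains some $f\ne0$ vanishing to order at least $n-1$ at the origin. The norm of $fe^{-h}$ is bounded below in terms of the circular means of $h$, which are known exactly. The sharper statements for integer flux come out of the same inequality.

The same lemma gives the core. Near any point, $e^{-h}\in L^p$ and $e^h\in L^q$ with $1/p+1/q<1/2$. H\"older's and Young's inequalities then suffice to bound the Cauchy transform on the weighted space.

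The individual tools are classical. Exponential integrability by Jensen's inequality can be found in \cite[Section 4.4]{Ho} and \cite{BM}, and the same device is applied on squares in \cite{EV}. Circular means, and the treatment of an end as a point mass, are familiar from surfaces of finite total curvature \cite{Hu,HT}. Zero modes on the sphere are studied in \cite{ES,F}. Bounding a dimension by an order of vanishing is the Poincar\'e-Siegel argument. Our contribution is to combine these tools so that the decompositions and the weighted harmonic analysis become unnecessary.

\bigskip

Finally, it was shown in \cite{EV} that finite total variation cannot be replaced by conditional convergence of the flux. The field used there is built from infinitely many rings of bumps. In Section \ref{count} we obtain this conclusion from a single formula.

\begin{counterexample}\label{cex}
For every $\Phi>1$ there is a smooth bounded field $B\notin L^1(\bR^2)$ with
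$$
 \lim_{r\to\infty}\frac1{2\pi}\int_{|x|\le r}B(x)\,\rd x=\Phi
$$
whose Pauli operator has trivial kernel.
\end{counterexample}

\section{Construction of the Pauli operator}

\subsection{Measures and their reduction}\label{meas}

We keep the notation of \cite{EV}. Thus $\overline{\cM}$ denotes the real measures on $\bR^2$ of locally finite total variation, and $\cM$ those of finite total variation. The subsets $\overline{\cM^*}\subset\overline{\cM}$ and $\cM^*\subset\cM$ are defined by requiring $|\mu(\{x\})|<2\pi$ for all $x$.

A measure $\mu\in\overline{\cM}$ has only finitely many atoms of size at least $\pi$ in any bounded set. Hence it has a unique representation
$$
 \mu=\mu^*+2\pi\sum_jn_j\delta_{z_j},\qquad
 \mu^*(\{x\})\in[-\pi,\pi)\quad\mbox{for all } x,
$$
with nonzero integers $n_j$ and distinct points $z_j$ that have no finite accumulation point. The measure $\mu^*\in\overline{\cM^*}$ is the {\bf reduction} of $\mu$. The Weierstrass theorem provides a meromorphic function $L$ of order $n_j$ at $z_j$, with no other zeros or poles. We write $U_\mu$ for the unitary operator of multiplication by $L/|L|$.

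\subsection{Potential function on the sphere}

Let $\la x\ra:=(1+|x|^2)^{1/2}$. Stereographic projection identifies $S:=\bR^2\cup\{\infty\}$ with a sphere of diameter one. Its chordal distance and area measure are
$$
 d(x,y)=\frac{|x-y|}{\la x\ra\la y\ra}\le1,\qquad
 d(x,\infty)=\frac1{\la x\ra},\qquad
 \omega(\rd x)=\frac{\rd x}{\la x\ra^4}.
$$
Rotating $y$ to $\infty$, we find for all $y\in S$ and $0\le a<1$ that
\begin{equation}\label{rot}
 \int_S d(x,y)^{-2a}\,\omega(\rd x)=\int_{\bR^2}\la x\ra^{2a-4}\,\rd x=\frac{\pi}{1-a}.
\end{equation}
For a finite signed measure $\lambda$ on $S$ put
$$
 u_\lambda(x):=\int_S\log d(x,y)\,\lambda(\rd y).
$$
By (\ref{rot}) and $|\log d|\le 1/d$, the kernel is integrable with respect to $\omega\otimes|\lambda|$. So $u_\lambda$ is defined almost everywhere and belongs to $L^1(\omega)$.

For $\mu\in\cM$ with $\Phi=\frac1{2\pi}\mu(\bR^2)$ we use the same potential as \cite{EV}, namely
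\begin{equation}\label{hmu}
 h_\mu(x):=\frac1{2\pi}\int_{\bR^2}\log\frac{|x-y|}{\la y\ra}\,\mu(\rd y)
 =u_{\mu/2\pi}(x)+\Phi\log\la x\ra .
\end{equation}
Fubini's theorem gives $\Delta h_\mu=\mu$ and $\nabla h_\mu=\frac{x}{2\pi|x|^2}*\mu$ in the sense of distributions. In particular, $h_\mu\in W^{1,p}_{loc}$ for $1\le p<2$.

\begin{lemma}\label{sphere}
Let $\lambda$ be a finite signed measure on $S$ with $\lambda(\{w\})<1$ for every $w\in S$. Then $\int_Se^{-2u_\lambda}\,\rd\omega<\infty$.
\end{lemma}

{\it Proof.} Since $\log d\le0$, discarding the negative part of $\lambda$ can only increase the integrand. So let $\lambda\ge0$. By compactness it suffices to prove integrability near each $w\in S$. Choose $0<r<1$ such that $V:=\{y: d(y,w)<2r\}$ has mass $a:=\lambda(V)<1$. If $d(x,w)<r$, then $d(x,y)\ge r$ for all $y\notin V$. For such $x$, Jensen's inequality gives
$$
 e^{-2u_\lambda(x)}
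 \le r^{-2\lambda(S)}\exp\Big(\int_V\log\big(d(x,y)^{-2a}\big)\frac{\lambda(\rd y)}a\Big)
 \le r^{-2\lambda(S)}\int_Vd(x,y)^{-2a}\,\frac{\lambda(\rd y)}a .
$$
The right side is $\omega$-integrable by (\ref{rot}). If $a=0$, the bound is simply $r^{-2\lambda(S)}$. $\;\Box$

\begin{corollary}\label{loc}
Let $h\in L^1_{loc}$ be real, with $\mu=\Delta h\in\overline{\cM}$. If $s\in\bR$ and $s\mu(\{x_0\})<4\pi$, then $e^{-sh}$ is integrable near $x_0$. In particular, $e^{\pm h}\in L^2_{loc}$ if $\mu\in\overline{\cM^*}$.
\end{corollary}

{\it Proof.} For a small open disk $D$ about $x_0$, the positive part of $\lambda:=\frac s{4\pi}{\bf 1}_D\mu$ has mass less than one, so Lemma \ref{sphere} applies. By (\ref{hmu}) and Weyl's lemma, $sh-2u_\lambda$ is smooth in $D$, and hence bounded near $x_0$. $\;\Box$

\subsection{Pauli operator for measure valued fields and its core}

Let $h\in L^1_{loc}$ be real, with $\Delta h\in\overline{\cM^*}$. For $\psi=(\psi_+,\psi_-)\in L^2(\bR^2,\bC^2)$, Corollary \ref{loc} gives $e^{\mp h}\psi_\pm\in L^1_{loc}$. Hence the derivatives in (\ref{form}) exist as distributions on $\bR^2$. The maximal domain $\cD(\pi^h)$ consists of those $\psi$ for which they are locally integrable functions and (\ref{form}) is finite. The following two theorems are Theorems 2.5 and 2.7 of \cite{EV}.

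\begin{theorem}\label{op}
Let $h\in L^1_{loc}$ be real, with $\Delta h\in\overline{\cM^*}$.

(i) The nonnegative form $\pi^h$ is densely defined and closed on $\cD(\pi^h)$. It is therefore the form of a unique self-adjoint operator $H_h$.

(ii) The set $\cC_h:=\{(e^hg_+,e^{-h}g_-):g_\pm\in C_0^\infty(\bR^2)\}$ is a form core.

(iii) If $h'\in L^1_{loc}$ is real and $\Delta h'=\Delta h$, then $H_{h'}=e^{-i\theta}H_he^{i\theta}$ for a smooth real function $\theta$.
\end{theorem}

\begin{definition}\label{def}
The {\bf Pauli operators with magnetic field} $\mu\in\overline{\cM}$ are the operators $U_\mu^*H_hU_\mu$ with $\Delta h=\mu^*$.
\end{definition}

Such an $h$ always exists. If $\mu^*\in\cM$, one can take $h_{\mu^*}$. In general we have

\begin{theorem}\label{exist}
Every $\mu\in\overline{\cM}$ equals $\Delta h$ for a real function $h\in\bigcap_{1\le p<2}W^{1,p}_{loc}$.
\end{theorem}

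{\it Remark.} Neither Theorem \ref{op} (ii) nor Theorem \ref{exist} is needed for counting zero modes in Section \ref{ACsec}.

\bigskip

{\it Proof of Theorem \ref{op}.} The substitution $(h,\psi_+)\mapsto(-h,\overline{\psi_-})$ turns the first term of (\ref{form}) into the second. In (i) and (ii) it is thus enough to treat the first term. Write $\psi_+=e^hg$ and $X:=L^2(\bR^2,e^{2h}\rd x)$. The form domain becomes
$$
 W:=\{g\in X\;:\;\dbar g\in X\},\qquad \|g\|_W^2:=\|g\|_X^2+4\|\dbar g\|_X^2 .
$$

{\it Part (i).} Since $e^{2h}\in L^1_{loc}$, the space $C_0^\infty$ is contained in $W$ and is dense in $X$. Since $e^{-h}\in L^2_{loc}$, convergence in $X$ implies convergence in $L^1_{loc}$. So if $g_n\to g$ and $\dbar g_n\to v$ in $X$, then $\dbar g=v$ as distributions. Hence $W$ is complete.

\medskip

{\it Part (ii).} Step 1. We claim that every $x_0$ is the center of an open disk $D$ for which the Cauchy transform
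$$
 T\varphi(z):=\frac1\pi\int_D\frac{\varphi(y)}{z-y}\,\rd y
 \qquad(\rd y \mbox{ is area measure})
$$
is bounded on $X_D:=L^2(D,e^{2h}\rd x)$. Let $\alpha:=\frac1{2\pi}(\Delta h)(\{x_0\})$. As $|\alpha|<1$, there are $p,q\in(2,\infty)$ with
$$
 \frac1p>\frac\alpha2,\qquad\frac1q>-\frac\alpha2,\qquad\frac1p+\frac1q<\frac12 .
$$
By Corollary \ref{loc}, $e^{-h}\in L^p(D)$ and $e^h\in L^q(D)$ if $D$ is small. Define $r,s,t$ by
$$
 \frac1r=\frac12+\frac1p,\qquad \frac1s=\frac12-\frac1q,\qquad
 \frac1t=1-\frac1p-\frac1q .
$$
Then $1<t<2$, so $1/z\in L^t_{loc}$. Also $1+1/s=1/t+1/r$, so $T:L^r(D)\to L^s(D)$ is bounded by Young's inequality. Using H\"older's inequality twice, with all norms taken over $D$, we get
$$
 \|e^hT\varphi\|_2\le\|e^h\|_q\|T\varphi\|_s\le C\|e^h\|_q\|\varphi\|_r
 \le C\|e^h\|_q\|e^{-h}\|_p\|e^h\varphi\|_2 .
$$

Step 2. We approximate $g\in W$ by test functions. Let $\eta\in C_0^\infty$ equal one near the origin. The Leibniz rule shows that $\eta(\cdot/n)g\to g$ in $W$. By a smooth partition of unity we may therefore assume that $g$ has compact support in one of the disks $D$ of Step 1. Since $1/(\pi z)$ is a fundamental solution of $\dbar$, we then have $g=T\dbar g$ in $D$.

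Choose $\varphi_n\in C_0^\infty(D)$ with $\varphi_n\to\dbar g$ in $X_D$. The functions $T\varphi_n$ are smooth, and $T\varphi_n\to g$ in $X_D$ by Step 1. Let $\chi\in C_0^\infty(D)$ equal one near the support of $g$, and put $g_n:=\chi T\varphi_n\in C_0^\infty$. Then, in $X$,
$$
 g_n\to\chi g=g,\qquad
 \dbar g_n=\chi\varphi_n+(\dbar\chi)T\varphi_n\to\chi\dbar g+(\dbar\chi)g=\dbar g .
$$

{\it Part (iii).} The difference $h'-h$ is harmonic, so $F=h'-h+i\theta$ is entire for some smooth real $\theta$. For $\psi':=e^{-i\theta}\psi$ we have
$$
 e^{-h'}\psi'_+=e^{-F}e^{-h}\psi_+,\qquad e^{h'}\psi'_-=e^{\bar F}e^{h}\psi_- .
$$
Multiplication by $e^{-F}$ commutes with $\dbar$ on distributions, and multiplication by $e^{\bar F}$ commutes with $\partial_z$. Therefore $\cD(\pi^{h'})=e^{-i\theta}\cD(\pi^h)$ and $\pi^{h'}(\psi',\psi')=\pi^h(\psi,\psi)$. $\;\Box$

\bigskip

{\it Proof of Theorem \ref{exist}.} This is the usual Mittag-Leffler construction. For $j\ge0$ let $h_j$ be the potential (\ref{hmu}) of the restriction of $\mu$ to $\{j\le|x|<j+1\}$. For $j\ge1$ it is harmonic in $\{|x|<j\}$. Truncating its power series gives a real harmonic polynomial $P_j$ with $|h_j-P_j|\le2^{-j}$ on $\{|x|\le j/2\}$. Set $h:=h_0+\sum_{j\ge1}(h_j-P_j)$. On any disk, a tail of this series is a uniformly convergent sum of harmonic functions, and hence harmonic. Thus $\Delta h=\mu$ and $h\in W^{1,p}_{loc}$ for $1\le p<2$. $\;\Box$

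\section{Aharonov-Casher theorem}\label{ACsec}

We now prove Theorem 3.1 of \cite{EV}. The integer part of $a$ is denoted by $[a]$.

\begin{theorem}\label{main}
Let $H$ be a Pauli operator with magnetic field $\mu\in\overline{\cM}$. Suppose that $\mu^*$ has finite total variation, and put $\Phi:=\frac1{2\pi}\mu^*(\bR^2)$.

(i) If $\Phi\notin\bZ$ or $\Phi=0$, then $\dim\Ker H=[|\Phi|]$.

(ii) If $\Phi\in\bZ\setminus\{0\}$, then $\dim\Ker H$ is $|\Phi|$ or $|\Phi|-1$, and both values occur. It is $|\Phi|-1$ whenever $\mu^*$ is compactly supported or of one sign.

(iii) Every $\psi\in\Ker H$ satisfies $\sigma_3\psi=-{\rm sign}(\Phi)\psi$.
\end{theorem}

{\it Remark.} If $\Delta h\in\cM^*$ has atoms outside $[-\pi,\pi)$, then $H_h$ need not be equivalent to the operator of the reduced field \cite{P}. The proof covers these operators $H_h$ too, with $\Delta h$ in place of $\mu^*$.

\bigskip

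{\it Proof.} Step 1. The gauge transformations in Definition \ref{def} and Theorem \ref{op} (iii) commute with $\sigma_3$. Writing $\mu$ for $\mu^*$, we may thus take $H=H_h$ with $h=h_\mu$. From now on we use only that $\mu\in\cM^*$. Let
$$
 \cF(h):=\{f\mbox{ entire}\;:\;fe^{-h}\in L^2(\bR^2)\},\qquad N(\mu):=\dim\cF(h_\mu).
$$
A spinor lies in $\Ker H_h$ exactly when both derivatives in (\ref{form}) vanish. By Weyl's lemma,
\begin{equation}\label{ker}
 \Ker H_h=\big\{(e^hf_+,\,e^{-h}\overline{f_-})\;:\;f_+\in\cF(-h),\ f_-\in\cF(h)\big\}.
\end{equation}
So there are $N(-\mu)$ independent zero modes with $\sigma_3=1$, and $N(\mu)$ with $\sigma_3=-1$.

Put $\Phi(r):=\frac1{2\pi}\mu(\{|x|\le r\})$. This function is bounded and tends to $\Phi$ as $r\to\infty$. We shall prove, for every integer $n\ge1$, that
\begin{align}
 n<\Phi\quad&\Longrightarrow\quad N(\mu)\ge n,\label{low}\\
 \Phi(r)\le n\ \mbox{ for all large } r\quad&\Longrightarrow\quad N(\mu)<n.\label{up}
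\end{align}

Step 2. To prove (\ref{low}), consider the measure
$$
 \lambda:=\frac\mu{2\pi}+(n+1-\Phi)\,\delta_\infty
$$
on $S$. All its atoms are less than one, because $\mu\in\cM^*$ and $n<\Phi$. By (\ref{hmu}) we have $u_\lambda=h-(n+1)\log\la x\ra$, so Lemma \ref{sphere} gives
$$
 \int_{\bR^2}\la x\ra^{2n-2}e^{-2h}\,\rd x=\int_Se^{-2u_\lambda}\,\rd\omega<\infty .
$$
Hence $1,z,\dots,z^{n-1}\in\cF(h)$.

\bigskip

Step 3. To prove (\ref{up}), let $\Av_r$ denote the mean over the circle $|x|=r$, where $r\ge1$. Recall that $\Av_r\log|\cdot-y|=\log\max(r,|y|)$. In particular, $\Av_r|\log d(\cdot,y)|\le\log(\sqrt2\la r\ra)$ for all $y$, so we may average under the integral sign in (\ref{hmu}). This gives
$$
 \Av_rh-\Av_1h=\frac1{2\pi}\int\log\frac{\max(r,|y|)}{\max(1,|y|)}\,\mu(\rd y)
 =\int_1^r\Phi(t)\frac{\rd t}t\le n\log r+C
$$
with $C$ independent of $r$.

Suppose that $N(\mu)\ge n$. Vanishing of the first $n-1$ Taylor coefficients at the origin is a system of $n-1$ linear conditions, so it has a nonzero solution $f\in\cF(h)$. Write $f=z^kg$ with $k\ge n-1$, $g$ entire and $g(0)\ne0$. Since $\log|g|$ is subharmonic,
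$$
 \Av_r\log|f|\ge(n-1)\log r+\log|g(0)| .
$$
Jensen's inequality now yields, with some $c>0$,
$$
 \Av_r\big(|f|^2e^{-2h}\big)\ge\exp\big(2\Av_r\log|f|-2\Av_rh\big)\ge\frac c{r^2},
 \qquad r\ge1 .
$$
Integrating against $r\,\rd r$ shows that $fe^{-h}\notin L^2$, a contradiction.

\bigskip

Step 4. Replacing $\mu$ by $-\mu$ exchanges the two spin counts, so assume $\Phi\ge0$. Applying (\ref{up}) to $-\mu$ with $n=1$ gives $N(-\mu)=0$. Applying it to $\mu$ with $n=[\Phi]+1$ gives $N(\mu)\le[\Phi]$. By (\ref{low}), $N(\mu)$ is at least as large as every integer strictly below $\Phi$. This proves (i), (iii) and the alternative in (ii).

Let $\Phi$ be a positive integer. If $\mu$ is compactly supported or of one sign, then $\Phi(r)\le\Phi$ for large $r$. Hence (\ref{up}) applies with $n=\Phi$, and $N(\mu)=\Phi-1$.

\bigskip

Step 5. It remains to exhibit, for each integer $n\ge1$, a field with flux $n$ and $n$ zero modes. We use a smooth version of the example in \cite{EV}. Let $\ell(x):=\log(e+|x|^2)$ and $h:=n\log\la x\ra+\log\ell$. The field
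$$
 \Delta h=\frac{2n}{\la x\ra^4}+\frac{4e}{(e+|x|^2)^2\,\ell}-\frac{4|x|^2}{(e+|x|^2)^2\,\ell^2}
$$
is integrable, and its flux is $\lim_{r\to\infty}r\partial_rh=n$. The function $\la x\ra^{2n-2}e^{-2h}=\la x\ra^{-2}\ell^{-2}$ is integrable as well. So $1,z,\dots,z^{n-1}\in\cF(h)$, and $\dim\Ker H_h=n$ by (\ref{ker}) and Step 4. For flux $-n$, take $-h$. $\;\Box$

\section{A counterexample}\label{count}

We prove Counterexample \ref{cex} with a potential whose sign at infinity depends on the direction. Potentials with this feature were used in \cite{RS2} to exclude zero modes for certain homogeneous fields. Given $\Phi>1$, let
$$
 h(x):=\Phi\Big(1+\frac{2x_1}{\la x\ra}\Big)\log\la x\ra,\qquad B:=\Delta h .
$$
The field $B$ is smooth, and $B(x)=O(|x|^{-2}\log|x|)$ at infinity. The part of $h$ that is odd in $x_1$ contributes no flux through a disk centered at the origin. Hence
$$
 \frac1{2\pi}\int_{|x|\le r}B=\frac{\Phi r^2}{1+r^2}\to\Phi .
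$$

Let $f=\sum a_kz^k$ belong to $\cF(h)$ or to $\cF(-h)$. Since $|h|\le3\Phi\log\la x\ra$, Parseval's identity on circles gives
$$
 \sum_k|a_k|^2\int|x|^{2k}\la x\ra^{-6\Phi}\,\rd x=\int|f|^2\la x\ra^{-6\Phi}\,\rd x<\infty .
$$
Thus $f$ is a polynomial. Now $h\ge0$ in the right half-plane, and $h\le0$ in the far part of a sector around the negative $x_1$-axis. So $f$ is square integrable over one of these two regions, which forces $f=0$. By (\ref{ker}), $\Ker H_h=\{0\}$. Finally, $B\notin L^1$, since otherwise Theorem \ref{main} would provide a zero mode. $\;\Box$

\end{document}
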